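\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Gauging with the least number of Wess-Zumino variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Wess-Zumino (WZ) variables that turn a second class system into a gauge theory can be eliminated, and how many must be kept otherwise. For translation invariant bosonic field theories in any dimension, we prove that all of them can be eliminated without loss of locality whenever the linearized Dirac matrix has a local inverse. This is exact for linear constraints and holds to all orders in the fields for nonlinear ones. For arbitrary linear second class constraints in one space dimension, the least number of WZ fields is the largest absolute value of the signature of the Dirac matrix in momentum space. For mechanical systems, the least number of canonical WZ pairs that gives a gauge theory around the whole constraint surface is fixed by a complex vector bundle built from the Dirac matrix, and every value $0,1,2,\dots,\infty$ occurs. We apply these results to the Skyrme model, to Chern-Simons-Proca systems and to chiral bosons.
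\end{abstract}

\maketitle

\section{Introduction}

A second class system can often be regarded as a gauge theory in a particular gauge, and there are two standard ways of finding that theory. The Batalin-Fradkin-Fradkina-Tyutin (BFFT) method \cite{BF,BT}, which goes back to Faddeev and Shatashvili \cite{FS}, adds one Wess-Zumino (WZ) variable for each constraint. Gauge unfixing \cite{MR,Vyt} adds none, and keeps half of the constraints as generators. Ananias Neto, Neves and Oliveira \cite{ANO} combined the two. They select commuting constraints, build an invariant Hamiltonian with the help of WZ variables, and then look for functions of the original variables that can replace them. They found such functions for the reduced Skyrme model and for Chern-Simons-Proca (CSP) quantum mechanics, but not for the chiral boson, and they gave no criterion for success.

The general existence theorems that we know do not supply this criterion. The global conversions of Batalin, Grigoriev and Lyakhovich \cite{BGL1,BGL2} and the local Lagrangian construction of Lyakhovich \cite{Lya} keep a full set of auxiliary variables. Batalin and Marnelius \cite{BM} add no variables, but they replace the original symplectic form by a degenerate one. Gauge unfixing has been improved and applied model by model \cite{JAN,Amb}, starting from constraints among which a first class half can be recognized. In mechanics such a half exists near each point \cite{MN,KFRF}. Its global existence, in the form of a canonical basis of constraints, was posed as an open question in Ref.~\cite{Kri}, and a related problem is listed as open in Ref.~\cite{Lus}. In field theory these finite dimensional arguments say nothing about locality in space.

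The purpose of this paper is to replace the trial procedure of Ref.~\cite{ANO} by necessary and sufficient conditions. In mechanics we find the exact number of canonical WZ pairs required, and we answer the question of Ref.~\cite{Kri}. In field theory we obtain our main result: if the linearized Dirac matrix has a local inverse, a local canonical transformation turns the constraints into canonical pairs, so that no WZ field is needed. For regular constraints this hypothesis holds as soon as \emph{some} local conversion, with any number of WZ fields, gives every field a local invariant extension. When the hypothesis fails, we compute the least number of WZ fields for linear constraints in one space dimension.

Several of the tools are borrowed. The mechanical criterion is an application of Weinstein's neighborhood theorem \cite{Wei}. The main result uses Higman's linearization as it appears in Karoubi's theorem \cite{Oja}, and the patching argument from the solution of Serre's problem by Quillen and Suslin \cite{Qui,Lam}. The closest algebraic results known to us concern either one variable \cite{DS,RR} or polynomial variables fixed by the involution \cite{Kop,Basu}. We need several variables that change sign, so we give a complete proof. Our signature formula rests on a theorem of Witt \cite{Witt}, and is akin to the minimal factorizations of Ran and Rodman \cite{RR}. Forms over rings of translations have been used for lattice systems by Haah \cite{Haah}.

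The paper is organized as follows. Sec.~II contains the general derivations. In Sec.~III we return to the three families of models of Ref.~\cite{ANO}. The Skyrme model \cite{ANW} serves as a check. CSP quantum mechanics \cite{DJT}, which describes a charge in the lowest Landau level, turns out to admit no conversion with canonical WZ pairs when the plane is replaced by a sphere. Other versions of it need exactly $k$ pairs, for any prescribed $k$. We then consider CSP field theories, and finally chiral bosons \cite{FJ}, for which we prove that the WZ field left over in Ref.~\cite{ANO} cannot be removed. Sec.~IV gives our conclusions and the limits of the results.

\section{General formalism}

We treat in turn mechanical systems, field theories with local Dirac brackets, and field theories with nonlocal ones. All variables are bosonic and all the initial constraints are second class. We write
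\be
J_r=\begin{pmatrix}0&1_r\\-1_r&0\end{pmatrix},
\ee
and omit the index when the size is clear.

\subsection{Mechanical systems}

Let $T_a$, $a=1,\dots,2m$, be smooth functions on a symplectic manifold. They define a surface $\Sigma$ of dimension $2n$, on which $D_{ab}=\{T_a,T_b\}$ is invertible. Add $k$ canonical WZ pairs, denoted collectively by $\theta$, and put
\be
\Phi=(T,\theta),\qquad \hat D=\{\Phi,\Phi\}=D\oplus J_k,\qquad r=m+k .
\ee
We identify $\Sigma$ with the surface $\Phi=0$. A \emph{conversion with $k$ pairs} is a set of $r$ first class constraints $\tilde T_\alpha$, Abelian or not, which are defined in a neighborhood of the whole of $\Sigma$, vanish on $\Sigma$ and have independent differentials there. Their vanishing on $\Sigma$ allows the original system to be recovered as a gauge, and their number is fixed by the count of degrees of freedom. The BFFT method has $k=m$. Gauge unfixing and the final stage of Ref.~\cite{ANO} have $k=0$.

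The matrix $D$ makes $\Sigma\times\RR^{2m}$ a symplectic vector bundle. Such a bundle has a compatible complex structure, and two symplectic bundles are isomorphic if and only if the corresponding complex bundles are \cite{MS}. Here the complex structure is $D(-D^2)^{-1/2}$, up to an immaterial sign. We call the resulting complex bundle $E$. It has rank $m$, and $E\oplus\CC^k$ is trivial exactly when there is a smooth matrix $S$ on $\Sigma$ with
\be\label{frame}
S\hat DS^T=J_r .
\ee

Suppose first that a conversion exists. On $\Sigma$ we have $d\tilde T=C\,d\Phi$, where $C$ has rank $r$ and $C\hat DC^T=0$. Define
\be\label{complete}
Y_0=(C\hat D^T\hat DC^T)^{-1}C\hat D^T,\qquad Y=Y_0+\tfrac12\,(Y_0\hat DY_0^T)\,C .
\ee
Then $Y\hat DC^T=1$ and $Y\hat DY^T=0$. The rows of $Y$ followed by those of $C$ therefore solve Eq.~(\ref{frame}).

Conversely, let $S$ be given. Choose a tubular neighborhood whose projection $\rho_0$ onto $\Sigma$ has fibers symplectically orthogonal to $\Sigma$, and put $y_0=(S\circ\rho_0)\Phi$. The map $(\rho_0,y_0)$ is a diffeomorphism from a neighborhood of $\Sigma$ onto a neighborhood of $\Sigma\times\{0\}$ in $\Sigma\times\RR^{2r}$. Since $\{y_0,y_0\}=J_r$ on $\Sigma$, it pulls the product symplectic form back to a form that agrees with the given one at every point of $\Sigma$. Weinstein's theorem \cite{Wei} states that two symplectic forms which agree at every point of a closed submanifold are related by a diffeomorphism between neighborhoods that fixes the submanifold. Our map can thus be corrected to a symplectic one, $(\rho,y)$. Writing $y=(\chi,\tilde T)$ and $\tilde H=H\circ\rho$, we obtain
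\be\label{algebra}
\{\tilde T_\alpha,\tilde T_\beta\}=\{\chi_\alpha,\chi_\beta\}=0,\quad
\{\chi_\alpha,\tilde T_\beta\}=\delta_{\alpha\beta},\quad
\{\tilde H,\tilde T_\alpha\}=\{\tilde H,\chi_\alpha\}=0 .
\ee
These are identities between smooth functions. If we shrink the neighborhood so that the fibers of $\rho$ are balls, each gauge orbit in $\tilde T=0$ meets $\chi=0$ exactly once. This gauge gives back $\Sigma$, with its Dirac bracket and its Hamiltonian.

We have proved the first result. \emph{The least number of canonical WZ pairs is
\be\label{kmin}
k_{\min}=\min\{k:\ E\oplus\CC^k\ \text{is trivial}\},
\ee
with $k_{\min}=\infty$ if there is no such $k$. For every $k\geq k_{\min}$ the conversion can be put in the form (\ref{algebra}). In particular, the original constraints have a canonical basis around the whole of $\Sigma$ if and only if $E$ is trivial.}

A nonzero Chern class of $E$ forces $k_{\min}=\infty$. A stably trivial complex bundle of rank at least $n$ on a $2n$-manifold is trivial \cite{Hus}, so a finite $k_{\min}$ never exceeds $\max(0,n-m)$. For two constraints $k_{\min}=0$, since it suffices to divide $T_1$ by $D_{12}$ to solve Eq.~(\ref{frame}).

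For four constraints, $D(-D^2)^{-1/2}$ takes values in $O(4)/U(2)$, which consists of two 2-spheres, and $E$ is the pullback of a rank two bundle on them. That bundle is trivial as a real bundle, so its first Chern class is even. Complex bundles on $S^2$ are classified by rank and first Chern class. Hence $E=L\oplus L$ for a line bundle $L$ such that $L\oplus L^{-1}$ is trivial. If $c_1(E)=0$, then $L\cong L^{-1}$ and $E$ is trivial. Thus four constraints have $k_{\min}=0$ when $c_1(E)=0$, and $k_{\min}=\infty$ otherwise.

\subsection{Field theories with local Dirac brackets}

Consider $2N$ fields $z$ on $\RR^d$, with $\{z(x),z(x')\}=J_N\,\delta(x-x')$. An expression is \emph{local} if it is a polynomial with constant coefficients in the fields and their space derivatives, or a formal series in the fields whose homogeneous terms are of this kind. Linear local operators are matrices over $R=\RR[\xi_1,\dots,\xi_d]$, where $\xi_i=\partial_i$. Integration by parts gives the involution $\bar f(\xi)=f(-\xi)$ and the adjoint $X^\dagger=\bar X^T$. For two rows $v,v'$ over $R$,
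\be\label{form}
\{(vz)(x),(v'z)(x')\}=\langle v,v'\rangle\,\delta(x-x'),\qquad \langle v,v'\rangle=vJv'^\dagger .
\ee

Take $M<2N$ local constraints
\be
T=\Gamma z+O(z^2),\qquad D=\Gamma J\Gamma^\dagger=-D^\dagger,\qquad \det D\neq0 .
\ee
We invert $D$ over the field ${\cal K}$ of rational functions of $\xi$, leaving aside zero modes. The constraints are called \emph{regular} if $\Gamma$ has a right inverse over $R$. This is automatic when $D^{-1}$ is polynomial.

Introduce $w$ WZ fields $\theta$ that commute with $z$ and have brackets $\omega(\partial)\,\delta(x-x')$, where $\omega=-\omega^\dagger$ is any matrix over $R$ with $\det\omega\neq0$. Put $\Phi=(T,\theta)$ and $\hat D=D\oplus\omega$. A \emph{local conversion} is a recombination $(\chi,\tilde T)=\Lambda\Phi$ into two sets of $(M+w)/2$ elements, such that the operators $\Lambda$ and $\Lambda^{-1}$ are local and the $\tilde T$ are first class. At linear order $\tilde T=C\Phi$, with
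\be\label{null}
C\hat DC^\dagger=0,\qquad {\rm rank}\,C=(M+w)/2 .
\ee
The conversion is \emph{complete} if every $z$ can be made gauge invariant by adding a local combination of the $\Phi$. If $\tilde z$ denotes the result, then $H(\tilde z)$ is local and invariant for every local $H$.

Suppose that a complete conversion of regular constraints exists, and keep only linear terms. The possibly nonlocal fields
\be\label{star}
z^*=z-J\Gamma^\dagger D^{-1}\Gamma z
\ee
commute with $\Phi$, and their bracket is the Dirac bracket $J-J\Gamma^\dagger D^{-1}\Gamma J$. We have $\tilde z-z^*=Y\Phi$ for some $Y$ over ${\cal K}$, and invariance gives $Y\hat DC^\dagger=0$. By Eq.~(\ref{null}), the row space of $C$ over ${\cal K}$ is its own orthogonal complement. It therefore contains the rows of $Y$, and $Y\hat DY^\dagger=0$. Hence $\{\tilde z,\tilde z\}=\{z^*,z^*\}$, so the linearized Dirac bracket is local. By regularity $D^{-1}$ is then polynomial, that is,
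\be\label{unimod}
\det D=\text{a nonzero constant}.
\ee

We now assume Eq.~(\ref{unimod}) and construct a complete conversion with $w=0$. There are three steps. We first add canonical WZ pairs until the Dirac matrix can be made constant, then remove them one at a time, and finally include the nonlinear terms. We write $D\cong D'$ when $D'=SDS^\dagger$ with $S$ and $S^{-1}$ polynomial.

The first step is the argument of Higman and Karoubi \cite{Oja}. The real antisymmetric matrix $D(0)$ is invertible, so $M=2m$ and $D(0)\cong J_m$. Let $\tau=\bar\tau$ be a new variable and put $F=D(\tau\xi)=\sum_{j=0}^nF_j\tau^j$, where $F_j^\dagger=-F_j$. If $n\geq2$, set $X=-\frac12F_n\tau^{n-1}$. Then
\be
\begin{pmatrix}1&X&\tau\\0&1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}F&0&0\\0&0&1\\0&-1&0\end{pmatrix}
\begin{pmatrix}1&X&\tau\\0&1&0\\0&0&1\end{pmatrix}^{\!\dagger}
=\begin{pmatrix}F-F_n\tau^n&-\tau&X\\ \tau&0&1\\-X^\dagger&-1&0\end{pmatrix},
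\ee
which has degree at most $n-1$ in $\tau$. Repeating this, we find for some $k$ that $D(\tau\xi)\oplus J_k$ is congruent to a matrix $P_0+\tau P_1$, where $P_0$ is constant and $P_0\cong J_{m+k}$.

Put ${\cal N}=P_1P_0^{-1}$. By Eq.~(\ref{unimod}), $\det(1+\tau{\cal N})=1$, so ${\cal N}$ is nilpotent and the binomial series for $Q=(1+{\cal N})^{-1/2}$ terminates. Since ${\cal N}P_0=P_0{\cal N}^\dagger$, we have $Q(P_0+P_1)Q^\dagger=Q^2(1+{\cal N})P_0=P_0$. Setting $\tau=1$ gives
\be\label{stable}
D\oplus J_k\cong J_{m+k}.
\ee

For the second step, let $G_r$ be the group of matrices $Z$ over $R$ with $ZJ_rZ^\dagger=J_r$. It acts on rows $v=(a,b)=(a_1,\dots,a_r,b_1,\dots,b_r)$. It contains the constant symplectic matrices and the transformations
\be\label{moves}
(a,b)\to(ag,\,b\,(g^\dagger)^{-1}),\qquad (a,b)\to(a+bh,\,b),\qquad (a,b)\to(a,\,b+ah),
\ee
with $g$ invertible and $h^\dagger=h$. A row is \emph{null} if $\langle v,v\rangle=0$, and \emph{unimodular} if its entries generate the unit ideal. With $e_1=(1,0,\dots,0)$, we claim that
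\be\label{trans}
v\ \text{null and unimodular},\quad r\geq2\quad\Longrightarrow\quad v\in e_1G_r .
\ee

The proof is by induction on $d$. For $d=0$ it is the transitivity of the real symplectic group on nonzero vectors. For $d\geq1$, write $t=\xi_d$ and $R'=\RR[\xi_1,\dots,\xi_{d-1}]$. Linear changes of the $\xi_i$ commute with the involution. After such a change and a constant symplectic transformation, we may assume that $a_1$ is monic in $t$. Apply the third transformation in (\ref{moves}) with only $h_{12}=\bar h_{21}$ nonzero. It leaves $a_1$ unchanged and adds $a_1h_{12}$ to $b_2$, so by division we may also assume $\deg_tb_2<\deg_ta_1$.

Fix $\eta\in\CC^{d-1}$, and consider the two complex lines $\xi=(\pm\eta,t)$. For real $\lambda$, the second transformation in (\ref{moves}) allows the replacement
\be
a_1\to a_1+\lambda b_2,\qquad a_2\to a_2+\lambda b_1,
\ee
which keeps $a_1$ monic. Suppose that all the new entries except $b_1$ vanish at a point of these lines. Then $b_2=0$ there, so the point is one of the finitely many zeros of the old $a_1$ on the lines. Also $b_1\neq0$ there, by unimodularity, so $a_2+\lambda b_1=0$ determines $\lambda$. We choose $\lambda$ outside this finite set of values. At each zero of the new $a_1$ on the two lines, the vector $(a_2,\dots,a_r,b_2,\dots,b_r)$ is then nonzero. Some real linear form is nonzero on all these finitely many vectors, and a constant element of $Sp(2r-2,\RR)$ makes this form the new $a_2$. Now $a_1$ and $a_2$ have no common zero on either line.

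Let $\varrho\in R'$ be the resultant of $a_1$ and $a_2$ with respect to $t$. It lies in the ideal $(a_1,a_2)$, and $\varrho(\pm\eta)\neq0$ because $a_1$ is monic. Thus $\sigma=\varrho\bar\varrho$ satisfies $\bar\sigma=\sigma$ and $\sigma(\eta)\neq0$. Over $R[1/\sigma]$ we can solve $a_1\beta_1+a_2\beta_2=1$. The matrix
\be
g=\begin{pmatrix}\beta_1&-a_2\\ \beta_2&a_1\end{pmatrix}\oplus1_{r-2},
\ee
followed by elementary column operations, brings $a$ to $(1,0,\dots,0)$. The null condition now reads $\bar b_1=b_1$. There is therefore a Hermitian $h$ with first row $-b$, and the third transformation in (\ref{moves}) removes $b$. For the row that we had before choosing $\eta$, we conclude that
\be
v(t)=e_1W(t),\qquad WJW^\dagger=J,
\ee
where $W$ has entries in $R[1/\sigma]$.

The denominator is removed by Quillen's patching \cite{Qui,Lam}. Let $u,u'$ be variables fixed by the involution, so that the substitution $t\to ut$ commutes with it. The matrix
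\be
Z(u,u')=W(ut)^{-1}\,W((u+u')t)
\ee
preserves $J$, carries $v(ut)$ to $v((u+u')t)$, and equals $1$ at $u'=0$. For $\ell$ large enough, $Z(u,\sigma^\ell u')$ has no denominators. Consequently $v(ut)$ and $v((u+\sigma^\ell u')t)$ lie in the same orbit of $G_r$ for all even polynomials $u,u'\in R'$.

As $\eta$ varies, the polynomials $\sigma^\ell$ have no common complex zero. By the Nullstellensatz, finitely many of them satisfy $\sum_j\sigma_j^{\ell_j}u_j=1$ with $u_j\in R'$. Replacing $u_j$ by $(u_j+\bar u_j)/2$, we may take the $u_j$ even. Adding the terms of this sum one at a time takes $u$ from $0$ to $1$. Hence $v(t)$ lies in the orbit of $v(0)$. This is a null unimodular row in $d-1$ variables, and the induction proves (\ref{trans}).

Call two null rows $e,f$ with $\langle e,f\rangle=1$ a canonical pair. The row $e$ is then unimodular. The map $v\mapsto v-\langle v,f\rangle e$ identifies $e^\perp/Re$ isometrically with the orthogonal complement of the pair. For $r\geq2$ we may take $e=e_1$, by (\ref{trans}). Then $e^\perp$ is given by $b_1=0$, and the quotient is $R^{2r-2}$ with the form $J_{r-1}$. So the complement of a canonical pair has a basis of mutually orthogonal canonical pairs. Applying this to each of the $k$ WZ pairs in Eq.~(\ref{stable}), we obtain
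\be\label{darboux}
D\cong J_m .
\ee

After the recombination (\ref{darboux}), the rows of $\Gamma$ form $m$ mutually orthogonal canonical pairs in $R^{2N}$. The same argument, applied $m$ times, completes them to a canonical basis. We thus have local canonical variables $(\zeta,y)$ with $\{y,y\}=J_m\delta$, $\{\zeta,y\}=0$ and $T=y+O(z^2)$.

For the third step, suppose that $T=y+T^{(n)}+O(z^{n+1})$, with $T^{(n)}$ homogeneous of degree $n\geq2$. Separate the terms that contain $y$ by writing $T^{(n)}=f(\zeta)+\Lambda_ny$, where $\Lambda_n$ is a differential operator with coefficients of degree $n-1$. The operator $1-\Lambda_n$ has a local inverse, given by the geometric series. The functional
\be
F_n=\int d^dx\;y^TJ_m\,f(\zeta)
\ee
satisfies $\{y,F_n\}=-f$, and $\{\cdot,F_n\}$ raises degrees by $n-1$. Since $2n-1\geq n+1$,
\be
e^{\{\cdot,F_n\}}\big[(1-\Lambda_n)T\big]=y+O(z^{n+1}).
\ee
We iterate over $n$. Only finitely many stages affect any given degree, so the limit defines a local canonical substitution $\Psi$ and a locally invertible operator $\Lambda$ with $\Lambda\Psi(T)=y$.

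The variables $(\chi,\tilde T)=\Psi^{-1}(y)$ are then exactly canonical, and they are an invertible local recombination of the $T$. To obtain $\tilde z$, write $z$ in terms of $\Psi^{-1}(\zeta)$, $\chi$ and $\tilde T$, and drop every term containing $\chi$ or $\tilde T$. With $\tilde H=H(\tilde z)$, the field theory version of Eqs.~(\ref{algebra}) holds, and the gauge $\chi=0$ gives back the original system.

This establishes the main result. \emph{For regular local second class constraints in any dimension, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a complete local conversion with some number of WZ fields;
\item[(ii)] the Dirac brackets of the linearized theory are local;
\item[(iii)] $\det D$ is a nonzero constant;
\item[(iv)] after a local recombination, the constraints are $M/2$ of the pairs in a local system of canonical variables;
\item[(v)] there is a complete local Abelian conversion with no WZ field.
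\end{enumerate}}
For linear constraints the third step is absent, and all the transformations are finite differential operators.

\subsection{Field theories with nonlocal Dirac brackets}

Let the constraints be linear, with $\det D$ an arbitrary nonzero polynomial. We ask for the least number $w_{\min}$ of WZ fields in a local conversion, complete or not. The Hamiltonian $H(z^*)$ is invariant in every linear conversion, because it commutes with all the $\Phi$. It is local when $D^{-1}$ cancels from it, as happens for the chiral bosons of Eq.~(\ref{chiral}) below. Otherwise it contains the same operator $D^{-1}$ as the Dirac bracket.

For real momentum $p$ the matrix $iD(ip)$ is Hermitian. Where it is invertible, let $s(p)$ be the number of its positive eigenvalues minus the number of negative ones, and let $s_{\max}=\max|s(p)|$. By Eq.~(\ref{null}), for generic $p$ the invertible matrix $i\hat D(ip)$ has a null subspace of half dimension, and so has signature zero. The signature of $i\omega(ip)$ must then be $-s(p)$, which requires $w\geq|s(p)|$. Since $s$ is locally constant, generic $p$ suffice. On the other hand, $\omega=-D$, $\tilde T=T+\theta$, $\chi=\theta$ is always a conversion. In every dimension, therefore,
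\be\label{bounds}
s_{\max}\leq w_{\min}\leq M .
\ee
Canonical WZ pairs have signature zero, so no finite number of them suffices when $s_{\max}>0$.

We now show that the lower bound is attained for $d=1$. Work over ${\cal K}=\RR(\xi)$, with the form $\langle v,v'\rangle=vDv'^\dagger$. If $e\neq0$ is null, choose $f$ with $\langle e,f\rangle=1$. Then $e$ and $f-\frac12\langle f,f\rangle e$ form a canonical pair, which splits off. We repeat this until what remains has no nonzero null vector, and diagonalize the remainder by the Gram-Schmidt process. Its diagonal entries are odd in $\xi$. After clearing denominators, $D$ is congruent over ${\cal K}$ to
\be
J_l\oplus D_0,\qquad D_0=\xi\,{\rm diag}\big(c_1(\xi^2),\dots,c_{w_0}(\xi^2)\big),
\ee
with nonzero polynomials $c_j$.

Write the components of a vector as $f_j(u)+\xi g_j(u)$, where $u=\xi^2$. The absence of null vectors means that the quadratic form
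\be\label{trace}
\sum_{j=1}^{w_0}c_j(u)\,(f_j^2-u\,g_j^2)
\ee
has no nontrivial zero over $\RR(u)$. Witt's theorem \cite{Witt} states that a nondegenerate quadratic form over $\RR(u)$ in at least three variables has a nontrivial zero if it is indefinite for all but finitely many real $u$. The form (\ref{trace}) is indefinite for almost all $u>0$. If $w_0\geq2$, it must therefore be definite at infinitely many points $u=-p^2$. There all the $c_j$ have the same sign, and so $s_{\max}\geq w_0$. This inequality is immediate for $w_0=0,1$.

Choose $w_0$ WZ fields with $\omega=-D_0$. Then $\hat D$ has a null subspace $V$ of half dimension over ${\cal K}$, spanned by one vector from each canonical pair and by the diagonal of $D_0\oplus(-D_0)$. The quotient of $R^{M+w_0}$ by $V\cap R^{M+w_0}$ is finitely generated and torsion free. It is free because $\RR[\xi]$ is a principal ideal domain. A basis $C$ of $V\cap R^{M+w_0}$ therefore extends to a matrix $\Lambda$ invertible over $R$, which is a local conversion. Together with Eq.~(\ref{bounds}), this gives the third result. \emph{For linear second class constraints in one space dimension,}
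\be\label{wmin}
w_{\min}=\max_p|s(p)| .
\ee

The restriction to $d=1$ is necessary. For $d=2$ and $\mu\neq0$, take
\be
D=\begin{pmatrix}\xi_1&\xi_2+\mu\\ \xi_2-\mu&-\xi_1\end{pmatrix},\qquad \det D=\mu^2-\xi_1^2-\xi_2^2 .
\ee
Here $\det iD(ip)<0$, so $s(p)=0$ everywhere. A conversion with $w=0$ would make one diagonal entry vanish, and $\det D$ would be a constant times $b\bar b$, with $b$ an off-diagonal entry. This is impossible because $\det D$ is irreducible. Since $M+w$ is even, $w_{\min}=2$.

\section{Applications of the formalism}

\subsection{The SU(2) Skyrme model}

Once the Lagrange multiplier is removed, the reduced model \cite{ANW} has the Hamiltonian $H=M_0+\pi^2/8{\cal I}$ and the constraints $a^2-1$ and $a\cdot\pi$, with $a\in\RR^4$. There are two constraints, so $k_{\min}=0$. On $a\neq0$, Eqs.~(\ref{algebra}) are solved by
\be
\tilde T=\tfrac12\ln a^2,\qquad \chi=-a\cdot\pi,\qquad
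\tilde H=M_0+\frac{a^2\pi^2-(a\cdot\pi)^2}{8{\cal I}} .
\ee
On $\tilde T=0$ this is the invariant Hamiltonian of Ref.~\cite{ANO}, as it should be.

The unreduced field theory is covered as well. Write $U=n_0+i\vec n\cdot\vec\tau$ and expand around $U=1$. The matrix that multiplies the velocities is an invertible constant plus terms quadratic in the gradients, so the Hamiltonian and the two constraints are local series. The linear parts of the constraints are proportional to $n_0-1$ and to its momentum. Equation~(\ref{unimod}) holds, and the third step of Sec.~II\,B gives a local gauge theory without WZ fields, to all orders in the pion fields.

\subsection{Chern-Simons-Proca quantum mechanics}

The planar model \cite{DJT} has two constraints, so the elimination found in Ref.~\cite{ANO} was bound to succeed. Consider instead the same massless charge on the unit sphere, in a radial magnetic field $B\neq0$. The position $q\in\RR^3\setminus\{0\}$ and the kinetic momenta satisfy
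\be
\{q_i,q_j\}=0,\qquad\{q_i,\Pi_j\}=\delta_{ij},\qquad \{\Pi_i,\Pi_j\}=B\,\epsilon_{ijk}\,q_k/|q|^3 .
\ee
The four constraints $\Pi_i$ and $|q|-1$ are globally defined, and $\det D=B^2$ on $\Sigma=S^2$.

The Hamiltonian vector fields of the constraints identify $E$ with the symplectic normal bundle of $\Sigma$. Thus $T\Sigma\oplus E$ is the restriction of the tangent bundle of phase space. That bundle is symplectically trivial, because the differentials of the three commuting functions $q_i$ can be completed to a canonical frame as in Eq.~(\ref{complete}). Consequently
\be
\Big|\int_{S^2}c_1(E)\Big|=\Big|\int_{S^2}c_1(TS^2)\Big|=2,\qquad k_{\min}=\infty .
\ee
This system has no global canonical basis of constraints, so the question of Ref.~\cite{Kri} has a negative answer in general. Neither gauge unfixing nor the BFFT method with constant WZ brackets can cover the whole sphere. There is no conflict with Refs.~\cite{BGL1,BGL2}, where the WZ brackets depend on the point. Nor is there one with the description of $S^2$ as a $U(1)$ reduction of $\CC^2$, which has no global gauge.

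To obtain the finite values of $k_{\min}$, let the magnetic field depend on a second particle that moves on a Riemannian manifold $X$:
\be\label{model}
L=\tfrac12g_{ij}(x)\,\dot x^i\dot x^j+\tfrac12\,q_aB_{ab}(x)\,\dot q_b-\tfrac\kappa2\,q_aq_a,\qquad a,b=1,\dots,2m,
\ee
with $B(x)$ antisymmetric and invertible. The constraints are $T_a=p_a+\frac12B_{ab}q_b$. Their matrix is $D=B(x)$, and $\Sigma\simeq T^*X\times\RR^{2m}$ retracts onto $X$. It is therefore enough to study $E$ on $X$.

We use the following facts about cohomology with coefficients in $\mathbb{Z}_\ell$, for $\ell$ an odd prime \cite{Bor,BS}. The cohomology of $U(r)$ is an exterior algebra on classes $h_1,h_3,\dots,h_{2r-1}$, and the first Steenrod power acts by
\be\label{steenrod}
{\cal P}^1h_{2j-1}=\pm(j-1)\,h_{2j+2\ell-3}.
\ee
The cohomology of $U(r)/U(m)$ is exterior on classes of degrees $2m+1,2m+3,\dots,2r-1$. In both cases the last generator is the pullback of a generator of $H^{2r-1}(S^{2r-1})$ by the last column. The cohomology of $SO(2m)$ is exterior on classes of degrees $3,7,\dots,4m-5$ and $2m-1$, which transgress to the Pontryagin and Euler classes.

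First take $X=S^7\subset\RR^8$ and $m=3$. Let $\gamma_1,\dots,\gamma_7$ be real antisymmetric anticommuting $8\times8$ matrices with square $-1$, and put
\be
B_{ab}(x)=(\gamma_ax)\cdot(\gamma_7\gamma_bx),\qquad a,b=1,\dots,6 .
\ee
Use $\gamma_7$ to identify $\RR^8$ with $\CC^4$. The six vectors $\gamma_ax$ form a real orthonormal frame of the complex orthogonal complement $x^\perp$. Hence $E=x^\perp$, up to conjugation, and $E\oplus\CC$ is trivial. If $E$ itself were trivial, there would be a map $\psi:S^7\to U(4)$ with last column $x$, and $\psi^*h_7\neq0$. For $\ell=3$, however, Eq.~(\ref{steenrod}) gives $\psi^*h_7=\pm{\cal P}^1\psi^*h_3=0$. Therefore $k_{\min}=1$: one WZ pair suffices, and it cannot be eliminated. By Sec.~II\,A, six is the smallest number of constraints for which this can happen.

For an arbitrary $k\geq1$, choose a prime $\ell\geq k+2$ and set $r=\ell+2$ and $m=r-k\geq4$. Let $V=U(r)/U(m)$ be the manifold of orthonormal frames $(v_1,\dots,v_k)$ in $\CC^r$, and let $E_0$ be the bundle of their orthogonal complements. Take for $X$ the bundle of oriented real orthonormal frames $(u_1,\dots,u_{2m})$ of $E_0$, and put $B_{ab}={\rm Im}\,(u_a^\dagger u_b)$. Up to conjugation $E$ is the pullback of $E_0$, so $E\oplus\CC^k$ is trivial.

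The Chern classes of $E_0$ vanish, and hence so do its Pontryagin and Euler classes. The Leray-Hirsch theorem gives $H^*(X)\cong H^*(V)\otimes H^*(SO(2m))$ as a module over $H^*(V)$. In particular $H^*(V)$ injects into $H^*(X)$. Since $m\geq4$, the only generator of degree below $7$ has degree $3$, and so $H^5(X)=0$. Suppose that $E\oplus\CC^{k-1}=v_k^\perp$ were trivial. There would be a map $\psi:X\to U(r)$ with last column $v_k$, and the injectivity would give $\psi^*h_{2r-1}\neq0$. But $2r-1=2\ell+3$, so that
\be
2\,\psi^*h_{2r-1}=\pm{\cal P}^1\psi^*h_5=0,
\ee
a contradiction. This model has $k_{\min}=k$. With the plane and the sphere, we conclude that \emph{every value $k_{\min}=0,1,2,\dots,\infty$ occurs}.

\subsection{Chern-Simons-Proca field theories}

In two space dimensions the CSP field theory is the self-dual model \cite{TPN},
\be
{\cal L}=\tfrac B2\,\epsilon_{ij}A_i\dot A_j-BA_0\,\epsilon_{ij}\partial_iA_j+\tfrac\kappa2\,(A_0^2-A_iA_i).
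\ee
Its constraints are $T_i=\pi_i+\frac B2\epsilon_{ij}A_j$ for $i=1,2$, $T_3=\pi_0$ and $T_4=\kappa A_0-B\epsilon_{ij}\partial_iA_j$. The Dirac matrix contains derivatives, but $\det D=B^2\kappa^2$. Equation~(\ref{darboux}) is realized by the canonical pairs
\be
(T_1/B,\;T_2),\qquad \big((T_4+\partial_iT_i)/\kappa,\;T_3\big).
\ee
The constraints of the non-Abelian model have copies of these as their linear parts. That model therefore also has a local Abelian conversion without WZ fields, to all orders in the coupling.

Here the pairs could be found by inspection, but this is not always so. Any $D=-D^\dagger$ is the Dirac matrix of a first order theory of the same type,
\be\label{first}
{\cal L}=\tfrac12\,\phi^TD\dot\phi-{\cal V},\qquad T=\pi+\tfrac12D\phi ,
\ee
where ${\cal V}$ depends on $\phi$ and its space derivatives. In three space dimensions take
\be
D=\begin{pmatrix}\partial_1\partial_2^2&1+\partial_1\partial_2\partial_3\\-1+\partial_1\partial_2\partial_3&\partial_1\partial_3^2\end{pmatrix},\qquad \det D=1 .
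\ee
A nonzero constant combination $\alpha T_1+\beta T_2$ has the self-bracket $\partial_1(\alpha\partial_2+\beta\partial_3)^2\delta\neq0$, so no generator can be selected from among the constraints. Writing $D=(1+{\cal N})J$, one finds ${\cal N}^2=0$. The matrix $Q=1-\frac12{\cal N}$ of Sec.~II\,B then gives the canonical pair
\begin{align}
\chi&=\big(1-\tfrac12\partial_1\partial_2\partial_3\big)T_1+\tfrac12\partial_1\partial_2^2\,T_2,\nonumber\\
\tilde T&=-\tfrac12\partial_1\partial_3^2\,T_1+\big(1+\tfrac12\partial_1\partial_2\partial_3\big)T_2 .
\end{align}
The invariant Hamiltonian density is ${\cal V}$ evaluated on the local field $\tilde\phi=\frac12\phi-D^{-1}\pi$.

\subsection{Chiral-boson field theories}

Consider $M$ Floreanini-Jackiw fields \cite{FJ},
\be\label{chiral}
{\cal L}=K_{IJ}\,\dot\phi_I\phi_J'-V_{IJ}\,\phi_I'\phi_J',
\ee
where the invertible symmetric matrix $K$ has $n_+$ positive and $n_-$ negative eigenvalues. The constraints $T=\pi-K\phi'$ have $D=-2K\partial$, so $iD(ip)=2pK$. Equation~(\ref{wmin}) gives
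\be
w_{\min}=|n_+-n_-| .
\ee
The currents $j=\pi+K\phi'$ commute with $T$. The local density
\be
\tilde{\cal H}=\tfrac14\,j^TK^{-1}VK^{-1}j
\ee
is therefore invariant, and it reduces to the original one on $T=0$. When $n_+=n_-$ the generators are given by null vectors of $K$, much as in Haldane's stability criterion for quantum Hall edges \cite{Hal}.

For one field with $K=V=1$ we have $w_{\min}=1$. On $\tilde T=\pi-\phi'+\theta=0$, the density $\tilde{\cal H}$ equals the expression $(\phi'-\theta/2)^2$ of Ref.~\cite{ANO}. That conversion is thus minimal. The obstruction is not merely that the number of constraints is odd, since two bosons of the same chirality need two WZ fields. Moreover, no finite number of canonical WZ pairs converts a system with $n_+\neq n_-$, even with nonlinear or non-Abelian generators. This agrees with the appearance of infinite towers of such pairs in Refs.~\cite{MWY,Wot}.

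In general $w_{\min}$ is not determined by the chirality at long distances. In Eq.~(\ref{first}) take
\be
D=-2\partial\,{\rm diag}(1,\,-1+\epsilon\partial^2),\qquad iD(ip)=2p\,{\rm diag}(1,\,-1-\epsilon p^2).
\ee
For $\epsilon\geq0$ no WZ field is needed, and $\tilde T=(1+\sqrt\epsilon\,\partial)T_1+T_2$ is a generator. For any $\epsilon<0$ the signature is $\pm2$ at large $|p|$, and two WZ fields are required.

\section{Conclusions}

We have found when WZ variables are dispensable. In translation invariant bosonic field theories whose linearized Dirac matrix has a local inverse they always are, in any dimension. For regular constraints, a complete local conversion with WZ fields implies one without them. For linear constraints in one space dimension, the only obstruction is the signature of the Dirac matrix, and Eq.~(\ref{wmin}) counts the fields that must remain. In mechanics the only obstruction is the bundle $E$. Equation~(\ref{kmin}) counts the pairs that must remain, and CSP models realize every value.

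All these results are classical. The mechanical construction holds in a neighborhood of the whole constraint surface, which need not be the whole phase space. For nonlinear field constraints the construction is a formal series whose convergence we have not studied, and it need not keep rotational or Lorentz symmetry manifest. For nonlocal Dirac brackets in two or more space dimensions we have only the bounds (\ref{bounds}), and the last example of Sec.~II\,C shows that the signature alone does not give the answer there.

\end{document}
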